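\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\no}[1]{\,{:}#1{:}\,}

\title{A short proof of Louf's formulas for constellations
and bipartite maps with prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Louf's quadratic recurrences for
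bipartite maps with prescribed face degrees and for constellations, in every
genus.

These recurrences were found through the 2-Toda hierarchy. We deduce them
directly from the cut-and-join rule for multiplying a permutation by a
transposition. The main step shows that the two sides of the Toda equation are
computed by the same reordering procedure. No characters, Schur functions,
fermions, determinants or matrix integrals are involved.
\end{abstract}

\noindent{\footnotesize{\bf Keywords:} maps, constellations, cut-and-join
operator, Toda equation}

\section{Introduction}

Maps are graphs drawn on surfaces so as to cut them into disks. They can be
encoded by tuples of permutations: two permutations give a bipartite map, and
longer tuples give constellations (see Section~\ref{sec:def}).

Several families of such objects are counted, in all genera at once, by quadratic
recurrences that come from integrable hierarchies. Okounkov \cite{Ok} proved the
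Toda equation for Hurwitz numbers. The KP hierarchy then gave recurrences for
triangulations (Goulden and Jackson \cite{GJ}), general maps (Carrell and Chapuy
\cite{CC}) and bipartite maps (Kazarian and Zograf \cite{KZ}). Louf \cite{Louf}
obtained a recurrence for bipartite maps that keeps track of all face degrees,
and another one for constellations. The former is used in the study of random
maps of high genus \cite{BL}. Bonzom \cite{Bonzom} recently found a different
system of recurrences for bounded face degrees.

The proof in \cite{Louf} rests on the character expansion of the generating
function in Schur functions. This expansion is rewritten in the semi-infinite
wedge space, the 2-Toda hierarchy is invoked, and the effect of a change of
charge is computed. For bipartite maps, the Toda equation can also be reached by
identifying the generating function with the Laguerre matrix integral (see Yang
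and Zhou \cite{YZ}), reducing this integral to eigenvalues, and using Hankel
determinants or orthogonal polynomials \cite{AvM}. Schabanel \cite{Sch} gave a
bijective proof of the bipartite recurrence in genus $0$.

\medskip
\textbf{Contributions of this article:}
We prove both of Louf's recurrences, in full generality, by a computation with
differential operators acting on polynomials. Apart from the encoding of maps by
permutations and the exponential formula, everything we use is proved below.
The proof is algebraic, not bijective.

The idea is as follows. The generating function is built from the cut-and-join
operator $K$ and the variable $p_1$. A product of two generating functions is
therefore built from the sum of two copies of $K$, in variables $\p+\y$ and
$\p-\y$. This sum involves $\y$ only through certain operators $L_k$. The two
sides of the Toda equation correspond to starting from the monomial $1$ and from
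the monomial $y_1$, and the $L_k$ cannot tell these two situations apart.

The ingredients are known separately. The cut-and-join operator is due to Goulden
and Jackson \cite{GJ97}, and the factorization \eqref{eq:jucys} to Jucys
\cite{Jucys}. Lemma~\ref{lem:exp} was found for bipartite maps by Zograf
\cite{Zograf}, and iterated commutators of $K$ with $p_1$ appear for instance in
\cite{CD,WLZZ}. The $L_k$ form the oscillator representation of the Virasoro
algebra \cite[Lecture~2]{KR}, and Lemma~\ref{lem:same} is an instance of the usual
highest weight argument. A splitting like that of Lemma~\ref{lem:split} is used by
Maulik and Okounkov \cite{MO} in their work on instanton moduli spaces. What we
have not found in the literature is the derivation of the Toda equation from
these facts. From that equation on, we follow \cite{Louf}, with a normalization
that shortens the calculations.

\medskip
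\textbf{Structure of the paper:}
The two theorems are stated in Section~\ref{sec:def}. Section~\ref{sec:master}
proves one equation, valid for any number of permutations, and
Section~\ref{sec:proofs} reads both theorems off it. Section~\ref{sec:more}, which
the theorems do not depend on, extends the argument to the most general form of
the equation in \cite{Louf}.

\section{Definitions and main results}\label{sec:def}

\begin{defn}
A \emph{map} of genus $g$ is an embedding of a connected multigraph in the closed
oriented surface of genus $g$ whose complement is a union of disks, the
\emph{faces}. Maps that differ by an orientation-preserving homeomorphism are
identified. In a \emph{bipartite map}, the vertices are properly colored in black
and white.

For $m\ge2$, an \emph{$m$-constellation} is a map whose vertices are either
\emph{star vertices} or have a color in $\{1,\dots,m\}$, in which every edge has
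exactly one star end, and every star vertex sees the colors $1,\dots,m$ once each,
in clockwise order. Erasing the star vertices of a $2$-constellation turns it into
a bipartite map, with one edge for each star vertex.

All the objects we count are \emph{rooted}: one star vertex (one edge, for
bipartite maps) is distinguished.
\end{defn}

We use the classical encoding by permutations \cite[Chapter~1]{LZ}. The
$m$-constellations with star vertices labeled $1,\dots,n$ correspond bijectively
to the tuples $(\sigma_1,\dots,\sigma_m)\in\Sym_n^m$ that generate a transitive
group. The cycles of $\sigma_i$ are the vertices of color $i$, and the cycles of
$\sigma_1\cdots\sigma_m$ are the faces. For a bipartite map, a cycle of length $i$
of $\sigma_1\sigma_2$ is a face of degree $2i$. Dividing the number of labeled
objects by $(n-1)!$ gives the number of rooted ones.

We prove the following two results of \cite{Louf}. In all sums,
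$g_1,g_2,g^*\ge0$.

\begin{thm}\label{thm:bip}
For $\f=(f_1,f_2,\dots)$, let $B_g(\f)$ count the bipartite maps of genus $g$
having $f_i$ faces of degree $2i$ for each $i$, with $B_g(\mathbf 0)=0$. Then
\begin{align*}
\binom{n+1}{2}B_g(\f)={}&
\sum_{\substack{\mathbf s+\mathbf t=\f\\ g_1+g_2+g^*=g}}
(1+n_1)\binom{v_2}{2g^*+2}B_{g_1}(\mathbf s)B_{g_2}(\mathbf t)\\
&+\sum_{g^*=0}^{g}\binom{v+2g^*}{2g^*+2}B_{g-g^*}(\f).
\end{align*}
Here $n=\sum_i if_i$ and $v=2-2g+n-\sum_i f_i$ are the numbers of edges and
vertices associated with $(g,\f)$, and $n_1,v_1$ and $n_2,v_2$ are those associated
with $(g_1,\mathbf s)$ and $(g_2,\mathbf t)$.
\end{thm}

\begin{thm}\label{thm:const}
Let $C^{(m)}_{g,n}$ count the $m$-constellations of genus $g$ having $n$ star
vertices. Then
\[
\binom n2 C^{(m)}_{g,n}=
\sum_{\substack{n_1+n_2=n,\ n_1,n_2\ge1\\ g_1+g_2+g^*=g}}
n_1\binom{(m-1)n_2+2-2g_2}{2g^*+2}C^{(m)}_{g_1,n_1}C^{(m)}_{g_2,n_2}.
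\]
\end{thm}

The recurrence for bipartite $2k$-angulations is the case of
Theorem~\ref{thm:bip} where $f_i=0$ for all $i\neq k$.

\section{Constellations and the cut-and-join operator}\label{sec:master}

\subsection{The cut-and-join operator}

We work with polynomials in $\p=(p_1,p_2,\dots)$ over $\Q[x]$, where $p_k$ has
degree $k$. For $\sigma\in\Sym_n$, let $\ell(\sigma)$ be its number of cycles, and
let $p_\sigma$ be the monomial with one factor $p_k$ for each cycle of length $k$.
Extend $\sigma\mapsto p_\sigma$ to a linear map $\pi_n$ on the group algebra
$\Q[x][\Sym_n]$.

\begin{defn}
For $k>0$, consider the operators
\[
a_{-k}=p_k,\qquad a_0=x,\qquad a_k=k\frac{\partial}{\partial p_k}.
\]
Colons around a product mean that its factors are reordered with all derivatives
on the right. The \emph{cut-and-join operator} is
\begin{align*}
K&=\frac16\sum_{i+j+k=0}\no{a_ia_ja_k}\\
&=\frac{x^3}{6}+x\sum_{k>0}kp_k\frac{\partial}{\partial p_k}
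+\frac12\sum_{i,j>0}\left((i+j)p_ip_j\frac{\partial}{\partial p_{i+j}}
+ij\,p_{i+j}\frac{\partial^2}{\partial p_i\partial p_j}\right).
\end{align*}
\end{defn}

Multiply $\sigma\in\Sym_n$ by a transposition. If the two transposed points are in
different cycles, of lengths $i$ and $j$, then these cycles merge, and there are
$ij$ such transpositions. If they are in the same cycle, then it splits. A cycle
of length $i+j$ splits into lengths $i$ and $j$ in $i+j$ ways, or half as many if
$i=j$. Hence, for $A\in\Q[x][\Sym_n]$,
\begin{equation}\label{eq:cj}
K\pi_n(A)=\pi_n(T_nA),\qquad\text{where}\quad
T_n=\frac{x^3}{6}+nx+\sum_{1\le i<j\le n}(i\ j).
\end{equation}
The element $T_n$ is central.

\subsection{Generating functions as exponentials}

\begin{defn}
Fix $r\ge1$, and let $\Omega_n=\sum_{\sigma\in\Sym_n}x^{\ell(\sigma)}\sigma$, another
central element. Set
\[
\tau=\sum_{n\ge0}\frac{z^n}{n!}\pi_n(\Omega_n^r)
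=\sum_{n\ge0}\frac{z^n}{n!}\sum_{\sigma_1,\dots,\sigma_r\in\Sym_n}
x^{\ell(\sigma_1)+\dots+\ell(\sigma_r)}\,p_{\sigma_1\cdots\sigma_r}
\]
and $H=\log\tau$. We write $\tau(x)$ or $\tau(x,\p)$ when these arguments matter.
\end{defn}

The weight of a tuple is multiplicative over its orbits. By the exponential
formula, $H$ is therefore the same sum restricted to transitive tuples with
$n\geq1$.

View $\Sym_n$ inside $\Sym_{n+1}$, and let $J=\sum_{i\le n}(i\ \ n{+}1)$, which
commutes with $\Sym_n$. A permutation in $\Sym_{n+1}$ is obtained in a unique way
from some $\sigma\in\Sym_n$, either by adding the fixed point $n+1$, which creates
a cycle, or by multiplying by some $(i\ \ n{+}1)$, which inserts $n+1$ in an
existing cycle. Thus $\Omega_{n+1}=(x+J)\Omega_n$, and
\begin{equation}\label{eq:jucys}
\Omega_{n+1}^r=(x+J)^r\,\Omega_n^r.
\end{equation}

Write $\ad_K(X)=[K,X]=KX-XK$, and regard $p_1$ as a multiplication operator.

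\begin{lem}\label{lem:exp}
Let $W=\ad_K^{\,r}(p_1)$. Then $\tau=e^{zW}1$ and
$\partial\tau/\partial z=x^r\,e^{zW}p_1$.
\end{lem}

\begin{proof}
We claim that for all $k\ge0$ and $A\in\Q[x][\Sym_n]$,
\begin{equation}\label{eq:ad}
\ad_K^{\,k}(p_1)\,\pi_n(A)=\pi_{n+1}\big((x+J)^kA\big).
\end{equation}
For $k=0$, both sides add a fixed point. If \eqref{eq:ad} holds for $k$, then
\eqref{eq:cj} gives
\[
\ad_K^{\,k+1}(p_1)\,\pi_n(A)=\pi_{n+1}\big(T_{n+1}(x+J)^kA-(x+J)^kT_nA\big).
\]
Since $T_{n+1}$ is central and $T_{n+1}-T_n=x+J$, the claim follows for $k+1$.

By \eqref{eq:jucys} and \eqref{eq:ad}, $W^n1=\pi_n(\Omega_n^r)$ for all $n$. So
$\tau=e^{zW}1$ and $\partial\tau/\partial z=e^{zW}W1$, where $W1=x^rp_1$.
\end{proof}

\subsection{The master equation}

Let $D=z\frac{\partial}{\partial z}$ and $\Delta F(x)=F(x+1)+F(x-1)-2F(x)$. Both
theorems will come from the following statement.

\begin{prop}\label{prop:master}
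The series $G=\frac{\partial^2H}{\partial p_1\partial z}$ satisfies the Toda
equation
\begin{equation}\label{eq:toda}
G=x^r\,\frac{\tau(x+1)\,\tau(x-1)}{\tau(x)^2},
\end{equation}
and consequently
\begin{equation}\label{eq:master}
DG=G\cdot\Delta DH.
\end{equation}
\end{prop}

To handle products of two copies of $\tau$, we double the variables. Let
$\y=(y_1,y_2,\dots)$, with $y_k$ of degree $k$, and let $\eps\in\{0,1\}$. Given an
operator $X$ such as $a_k$, $K$ or $W$, we obtain $X'$ and $X''$ by replacing
$(x,\p)$ with
\[
(x+\eps,\ \p')\quad\text{and}\quad(x-\eps,\ \p''),
\qquad\text{where}\quad\p'=\p+\y,\quad\p''=\p-\y.
\]
These operators act on $\Q[x][\p',\p'']=\Q[x][\p,\y]$, and primed operators commute
with double-primed ones. Put $b_k=a'_k+a''_k$ and $c_k=a'_k-a''_k$. By the chain
rule, for $k>0$,
\begin{align*}
b_{-k}&=2p_k,& b_0&=2x,& b_k&=k\,\partial/\partial p_k,\\
c_{-k}&=2y_k,& c_0&=2\eps,& c_k&=k\,\partial/\partial y_k.
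\end{align*}
Finally, let
\[
\cK=K'+K''\qquad\text{and}\qquad
L_k=\frac14\sum_{i+j=k}\no{c_ic_j}\quad(k\in\Z).
\]
The operator $L_k$ acts only on $\y$, and lowers degrees by $k$. The operators
$b_k$ act only on $\p$, and do not depend on $\eps$.

\begin{lem}\label{lem:split}
We have
\[
\cK=\frac1{24}\sum_{i+j+k=0}\no{b_ib_jb_k}+\frac12\sum_{k\in\Z}b_{-k}L_k.
\]
\end{lem}

\begin{proof}
Substitute $a'_k=(b_k+c_k)/2$ and $a''_k=(b_k-c_k)/2$ in the definition of $K$.
Between colons all symbols commute, so the statement reduces to
\[
\frac16\left(\frac{b+c}2\right)^3+\frac16\left(\frac{b-c}2\right)^3
=\frac{b^3}{24}+\frac b2\cdot\frac{c^2}{4}.\qedhere
\]
\end{proof}

The $L_k$ depend on $\eps$, but their commutation relations do not.

\begin{lem}\label{lem:vir}
For all $k,l\in\Z$, we have
$[L_k,L_l]=(k-l)L_{k+l}+\frac{k^3-k}{12}\,\delta_{k+l,0}$.
\end{lem}

\begin{proof}
From $[c_i,c_j]=2i\,\delta_{i+j,0}$ we get $[L_k,c_j]=-jc_{k+j}$. By the Jacobi
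identity,
\[
[[L_k,L_l],c_j]=\big(j(l+j)-j(k+j)\big)c_{k+l+j}=(k-l)[L_{k+l},c_j].
\]
So the operator $S=[L_k,L_l]-(k-l)L_{k+l}$ on $\Q[\y]$ commutes with every $y_j$
and every $\partial/\partial y_j$, which makes it a scalar. As it lowers degrees by
$k+l$, it vanishes unless $l=-k$. In that case we may assume $k>0$, and we
evaluate $S$ on $1$. We have $L_k1=0$, $L_01=\eps^2$, and
\[
L_{-k}1=2\eps y_k+\sum_{0<i<k}y_iy_{k-i},\qquad
L_kL_{-k}1=2k\eps^2+\frac12\sum_{0<i<k}i(k-i).
\]
Hence $S=\frac12\sum_{0<i<k}i(k-i)=(k^3-k)/12$.
\end{proof}

We come to the main step. Define the monomial
\[
\omega=\begin{cases}1&\text{if }\eps=1,\\ y_1&\text{if }\eps=0.\end{cases}
\]
For an operator $X$, let $\langle X\rangle_\eps$ be the coefficient of $\omega$ in
$X\omega$, viewed as a polynomial in $\y$ with coefficients in $\Q[x][\p]$.

\begin{lem}\label{lem:same}
The equality $\langle X\rangle_0=\langle X\rangle_1$ holds
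\begin{enumerate}
\item[(a)] for every product $X=L_{k_1}\cdots L_{k_s}$;
\item[(b)] for every noncommutative polynomial $X$ in $\cK$ and $p_1$ whose
coefficients do not depend on $\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For both values of $\eps$, the following hold:
\begin{itemize}
\item $L_0\omega=\omega$;
\item $L_k\omega=0$ for $k>0$;
\item for $k<0$, the monomial $\omega$ does not occur in any polynomial $L_kF$.
\end{itemize}
The first fact follows from $L_0=\eps^2+\sum_{j>0}jy_j\,\partial/\partial y_j$. The
other two follow from degrees, except when $\eps=0$ and $k=\pm1$, where they follow
from $L_1y_1=\eps=0$ and $L_{-1}1=2\eps y_1=0$.

We use induction on $s$, the case $s=0$ being clear. By Lemma~\ref{lem:vir},
exchanging two adjacent factors changes $X$ by a linear combination of shorter
products, with coefficients independent of $\eps$. We may therefore assume that
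$k_1\le\dots\le k_s$. If all the $k_i$ are zero, then $\langle X\rangle_\eps=1$.
Otherwise $k_1<0$ or $k_s>0$, and $\langle X\rangle_\eps=0$.

(b) Expand each $\cK$ by Lemma~\ref{lem:split}. Only finitely many terms matter,
because $\cK$ preserves the total degree and $b_{-k}L_k$ kills polynomials of
degree less than $|k|$. Operators in $\p$ commute with operators in $\y$, so $X$
becomes a sum of terms $U\cdot L_{k_1}\cdots L_{k_s}$, where $U$ acts only on $\p$
and does not depend on $\eps$. Such a term contributes
$(U1)\,\langle L_{k_1}\cdots L_{k_s}\rangle_\eps$, and (a) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:master}]
Since primed and double-primed operators commute, and $p_1'+p_1''=2p_1$, we have
\[
\cW:=W'+W''=\ad_{\cK}^{\,r}(2p_1)
\qquad\text{and}\qquad e^{z\cW}=e^{zW'}e^{zW''}.
\]
Lemma~\ref{lem:same}(b), applied to each power of $\cW$, gives
$\langle e^{z\cW}\rangle_0=\langle e^{z\cW}\rangle_1$. We compute both sides with
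Lemma~\ref{lem:exp}.

For $\eps=1$, we have $e^{z\cW}1=\tau(x+1,\p+\y)\,\tau(x-1,\p-\y)$. Setting $\y=0$
gives
\[
\langle e^{z\cW}\rangle_1=\tau(x+1)\,\tau(x-1).
\]
For $\eps=0$, write $\dot\tau=\partial\tau/\partial z$. Since $2y_1=p_1'-p_1''$,
\[
2x^r\,e^{z\cW}y_1
=\dot\tau(x,\p+\y)\,\tau(x,\p-\y)-\tau(x,\p+\y)\,\dot\tau(x,\p-\y).
\]
Taking the coefficient of $y_1$ gives
\[
x^r\langle e^{z\cW}\rangle_0
=\tau\frac{\partial\dot\tau}{\partial p_1}
-\dot\tau\frac{\partial\tau}{\partial p_1}=\tau^2G.
\]
This proves \eqref{eq:toda}, that is, $G=x^re^{\Delta H}$. Applying $D$ gives
\eqref{eq:master}.
\end{proof}

\section{Proof of the main formulas}\label{sec:proofs}

It remains to express $G$ in terms of $DH$, which counts rooted objects, and to
extract coefficients. The binomial coefficients of both theorems come from the
identity, valid for integers $v\ge0$,
\begin{equation}\label{eq:delta}
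\Delta x^v=2\sum_{g^*\ge0}\binom{v}{2g^*+2}x^{v-2g^*-2}.
\end{equation}

\subsection{Bipartite maps}

Take $r=2$. The exponent of $x$ is then the number of vertices, so, with $n$ and
$v$ as in Theorem~\ref{thm:bip} and $\p^{\f}=\prod_ip_i^{f_i}$,
\[
B:=DH=\sum_{g,\f}B_g(\f)\,z^nx^v\p^{\f}.
\]

\begin{lem}\label{lem:digon}
For $r=2$, we have $G=x^2+(D+1)B$.
\end{lem}

\begin{proof}
Applying $\partial/\partial p_1$ to $p_\sigma$ amounts to deleting a fixed point of
$\sigma$ in all possible ways. As $\Omega_{n+1}^2$ is central, each of the $n+1$
points contributes equally to $\frac{\partial}{\partial p_1}\pi_{n+1}(\Omega_{n+1}^2)$.
The terms of $(x+J)^2$ that fix $n+1$ add up to $x^2+n$, so by \eqref{eq:jucys},
\[
\frac{\partial}{\partial p_1}\pi_{n+1}(\Omega_{n+1}^2)
=(n+1)(x^2+n)\,\pi_n(\Omega_n^2).
\]
Thus $\partial\tau/\partial p_1=z(x^2+D)\tau$, that is,
$\partial H/\partial p_1=z(x^2+B)$. Now differentiate in $z$.
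\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
By Lemma~\ref{lem:digon}, equation \eqref{eq:master} reads
\[
D(D+1)B=\big((D+1)B\big)\cdot\Delta B+x^2\Delta B.
\]
Take the coefficient of $z^nx^v\p^{\f}$, using \eqref{eq:delta}. On the left we get
$n(n+1)B_g(\f)$. The first term on the right gives the sum of
\[
2(1+n_1)\binom{v_2}{2g^*+2}B_{g_1}(\mathbf s)B_{g_2}(\mathbf t)
\]
over $\mathbf s+\mathbf t=\f$ and $v_1+v_2-2g^*-2=v$. This last condition is
equivalent to $g_1+g_2+g^*=g$. In the second term, the contributions come from maps
with $v+2g^*$ vertices, hence of genus $g-g^*$, and they add up to
$2\sum_{g^*}\binom{v+2g^*}{2g^*+2}B_{g-g^*}(\f)$. Dividing by $2$ gives the theorem.
\end{proof}

\subsection{Constellations}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Take $r=m+1$ and set $p_k=0$ for $k\ge2$. The remaining tuples are those with
$\sigma_{m+1}=(\sigma_1\cdots\sigma_m)^{-1}$. They encode $m$-constellations, and the
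exponent of $x$ is the number of colored vertices plus the number of faces. There
are $n$ star vertices and $mn$ edges, so by Euler's formula this exponent is
$w=(m-1)n+2-2g$. At $p_1=1$ we therefore have
\[
C:=DH=\sum_{g,n}C^{(m)}_{g,n}\,z^nx^{w}.
\]
The specialized series $H$ depends on $z$ and $p_1$ only through $zp_1$. So at
$p_1=1$ we also have $\partial H/\partial p_1=C$ and $G=z^{-1}DC$. Equation
\eqref{eq:master} becomes
\[
D(D-1)C=DC\cdot\Delta C.
\]
Take the coefficient of $z^nx^w$. On the left we get $n(n-1)C^{(m)}_{g,n}$. With
$w_i=(m-1)n_i+2-2g_i$, on the right we get the sum of
\[
2n_1\binom{w_2}{2g^*+2}C^{(m)}_{g_1,n_1}C^{(m)}_{g_2,n_2}
\]
over $n_1+n_2=n$ and $w_1+w_2-2g^*-2=w$. This last condition is again
$g_1+g_2+g^*=g$, and dividing by $2$ gives the theorem.
\end{proof}

\section{Additional results}\label{sec:more}

The generating function in \cite{Louf} has a separate weight $u_j$ for each
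permutation, and a second family of variables $q_1,q_2,\dots$. We show that
Lemma~\ref{lem:same} also yields the Toda equation in that setting. Let
$R(t)=\prod_{j=1}^r(1+u_jt)$, and define
\[
\widehat\Omega_n=\prod_{j=1}^r\ \sum_{\sigma\in\Sym_n}
u_j^{\,n-\ell(\sigma)}(1+u_jx)^{\ell(\sigma)}\sigma,
\qquad
\widehat\tau(x)=\sum_{n\ge0}\frac{z^n}{n!}\sum_{\rho\in\Sym_n}
q_\rho\,\pi_n(\widehat\Omega_n\rho).
\]

\begin{prop}\label{prop:general}
We have
\[
\frac{\partial^2\log\widehat\tau(x)}{\partial p_1\partial q_1}
=zR(x)\,\frac{\widehat\tau(x+1)\,\widehat\tau(x-1)}{\widehat\tau(x)^2}.
\]
\end{prop}

\begin{proof}
The element $\widehat\Omega_n$ is central, and
$\widehat\Omega_{n+1}=R(x+J)\widehat\Omega_n$ as in \eqref{eq:jucys}. By centrality,
the formula $\Theta\,\pi_n(A)=\pi_n(\widehat\Omega_nA)$ defines a linear operator
$\Theta$ on polynomials in $\p$. By \eqref{eq:cj} and \eqref{eq:ad}, we have the
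operator identities $\Theta K=K\Theta$ and $\Theta p_1=W_1\Theta$, where
$W_1=R(\ad_K)(p_1)$.

Since $[K,p_1]=xp_1+\sum_{j>0}jp_{j+1}\,\partial/\partial p_j$, we have
$kp_{k+1}=[[K,p_1],p_k]$. Defining $kW_{k+1}=[[K,W_1],W_k]$, we get
$\Theta p_k=W_k\Theta$ for all $k$. Let $E=\exp\left(\sum_kz^kq_kW_k/k\right)$.
The exponential formula gives
$\widehat\tau=\Theta\exp\left(\sum_kz^kq_kp_k/k\right)$. As $\Theta$ sends $1$ to $1$
and $p_1$ to $R(x)p_1$, it follows that
\[
\widehat\tau=E\,1\qquad\text{and}\qquad
\partial\widehat\tau/\partial q_1=zR(x)\,E\,p_1.
\]
Each $W_k$ is a linear combination of iterated commutators of $K$ and $p_1$, with
coefficients independent of $x$. So $W_k'+W_k''$ is the same expression in $\cK$ and
$2p_1$, and Lemma~\ref{lem:same}(b) gives
$\langle E'E''\rangle_0=\langle E'E''\rangle_1$. The two sides are evaluated as in
the proof of Proposition~\ref{prop:master}, with $\partial/\partial q_1$ in place of
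$\partial/\partial z$ and $zR(x)$ in place of $x^r$.
\end{proof}

\begin{rem}
The series $\widehat\tau(0)$ is the tau function of \cite{Louf}. By definition,
$\widehat\tau(\pm1)$ is obtained from it by substituting $z\prod_j(1\pm u_j)$ for $z$
and $u_j/(1\pm u_j)$ for $u_j$. Setting $x=0$ in Proposition~\ref{prop:general} and
applying $D-1$ therefore gives the master equation of \cite{Louf} in full.
\end{rem}

\end{document}
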